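\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\w}{\omega}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Super spaces without simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A topological space is called {\em super} if it has a binary closed $k$-network.
Banakh, Koszto\l owicz and Turek proved that in a collectionwise normal
$\aleph$-space such a $k$-network exists and can be chosen $\sigma$-discrete.
Their argument maps the space onto simplicial complexes and pulls back stars of
second barycentric subdivisions. We give a short proof of the same theorem that
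uses only the definition of collectionwise normality and elementary properties
of locally finite families. The points needed for binarity are chosen in advance
and then adjoined to the members of a closed cover.
\end{abstract}
\maketitle

\section{Introduction}

Alexander's subbase lemma \cite{Ax} allows one to test compactness on covers by
members of a fixed subbase. De Groot \cite{JdG} called a space {\em supercompact}
if, for a suitable subbase, two members of any such cover already cover the
space. Not every compact Hausdorff space has this property \cite{Bell}, but
Strok and Szyma\'nski \cite{StSz} showed that every compact metrizable space
does. Other proofs of their theorem are due to Mills \cite{Mills}, van Douwen
\cite{Douwen} and D\c ebski \cite{Dem}.

Supercompactness can also be expressed in terms of closed sets. A family $\N$ of
subsets of a space $X$ is
\begin{itemize}
\item a ({\em closed}) {\em $k$-network} if (its members are closed and) whenever
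a compact set $K$ lies in an open set $U$, some finite union of members of $\N$
contains $K$ and lies in $U$;
\item {\em linked} if every two of its members, equal or not, have a common point;
\item {\em binary} if each of its nonempty finite linked subfamilies has a common
point;
\item {\em $n$-discrete} ({\em $\sigma$-discrete}) if it is a union of $n$
(countably many) discrete families.
\end{itemize}
Following Banakh, Koszto\l owicz and Turek \cite{BKT}, we call a space {\em super}
if some closed $k$-network in it is binary. The name comes from the next folklore
fact, a proof of which is in \cite[2.2]{BKT14}.

\begin{theorem}\label{t:char}
For compact Hausdorff spaces, being super is equivalent to being supercompact.
\end{theorem}

The paper \cite{BKT} shows that many noncompact spaces are super too.

\begin{theorem}[\cite{BKT}]\label{t:super}
Supercompact Hausdorff spaces, GO-spaces, metrizable spaces and collectionwise
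normal $\aleph$-spaces are super.
\end{theorem}

As in \cite{Eng}, regular spaces and collectionwise normal spaces are $T_1$.
A regular space is
\begin{itemize}
\item a {\em GO-space} if it carries a linear order whose open convex sets form
a base;
\item an {\em $\aleph$-space} \cite{OM} if it has a $\sigma$-discrete $k$-network;
\item an {\em $\aleph_0$-space} \cite{Mich} if it has a countable $k$-network.
\end{itemize}
The substance of Theorem~\ref{t:super} lies in the following statement, which is
the main result of \cite{BKT}. The purpose of this note is to prove it simply.

\begin{theorem}[\cite{BKT}]\label{t:main}
In every collectionwise normal $\aleph$-space there is a closed $k$-network that
is both binary and $\sigma$-discrete. In particular, every such space is super.
\end{theorem}

An $\aleph_0$-space is regular and Lindel\"of, so it is collectionwise normal and
its discrete families are countable. As in \cite{BKT}, this gives two corollaries,
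the second by way of Theorem~\ref{t:char}.

\begin{corollary}
In every $\aleph_0$-space there is a countable binary closed $k$-network.
\end{corollary}

\begin{corollary}[Strok--Szyma\'nski]
Compact metrizable spaces are supercompact.
\end{corollary}

In \cite{BKT}, Theorem~\ref{t:main} is deduced by a short induction from a Key
Lemma. It says that, given an $n$-discrete closed family, any closed set can be
split into closed pieces without creating new linked families with empty
intersection. We keep this reduction and prove the lemma anew, with the bound
$n+1$ in place of $n+2$.

The original proof of the lemma follows D\c ebski's geometric approach. The common
point of a linked family is found in a simplicial complex and then lifted to the
space. For the lifting, the space has to be mapped {\em onto} the complex,
compatibly with all intersections of the given sets. This takes an induction with
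joins and a sweeping-out argument, in addition to computations with barycentric
stars. Here no map is constructed. We use the fact that a closed set stays closed
when part of a closed discrete set is added to it. So we first reserve one point
for each family that may turn out to be linked (Lemma~\ref{l:points}), then build
a cover in which no other family is linked (Lemma~\ref{l:cover}), and finally put
each reserved point into the members of its family.

That the members of our cover meet only along chains is a feature borrowed from
the barycentric stars of \cite{Dem} and \cite{BKT}. The closest earlier work in
spirit is the elementary proof of Mills \cite{Mills} for compact metric spaces,
which, as I recall it, also splits the members of a closed base one at a time and
uses no polyhedra. I have not been able to consult its text. Partitioning by
membership and adjoining points may well occur there, so I claim no priority for
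these devices in the case of finite families.

Sections~\ref{s:strata}--\ref{s:main} contain the whole proof of
Theorem~\ref{t:main} and use no result of the papers just mentioned. For
completeness, Section~\ref{s:super} recalls the remaining easy cases of
Theorem~\ref{t:super}. Since adjoining points destroys openness, our argument does
not settle the problem from \cite{BKT} of whether metrizable spaces have binary
$\sigma$-discrete bases.

\section{Strata of $n$-discrete families}\label{s:strata}

Recall that a $T_1$-space is {\em collectionwise normal} if the members of any
discrete family of closed sets have open neighborhoods forming a discrete family
\cite[\S5.1]{Eng}. Closed subspaces inherit this property. We shall often use that
a locally finite family of closed sets has closed union, and is discrete if it is
disjoint.

In this section $\F$ is an $n$-discrete family of closed subsets of a
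collectionwise normal space $X$, and $C$ is a closed subset of $X$. Neighborhoods
and interiors are taken in the subspace $C$.

The {\em type} of a point $x\in C$ is the set $\tau(x)=\{F\in\F:x\in F\}$. It has
at most $n$ elements. Let $T=\{\tau(x):x\in C\}$, and for $t\in T$ define the
{\em stratum} $C_t=\{x\in C:\tau(x)=t\}$. For $s,t\in T$ write
$$s\preceq t\quad\text{if}\quad \overline{C_s}\cap C_t\ne\emptyset.$$
This relation is reflexive, but it need not be transitive. The open neighborhood
$C\setminus\bigcup(\F\setminus\tau(x))$ of a point $x\in C$ meets $C_s$ only if
$s\subseteq\tau(x)$. Therefore the strata form a locally finite partition of $C$,
and
\begin{equation}\label{eq:sub}
s\preceq t\quad\text{implies}\quad s\subseteq t.
\end{equation}

A {\em clique} is a nonempty set $\sigma\subseteq T$ such that $s\preceq t$ or
$t\preceq s$ for all $s,t\in\sigma$. By \eqref{eq:sub}, a clique $\sigma$ is a
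finite chain under inclusion, and its least element satisfies
$\min\sigma\preceq t$ for all $t\in\sigma$. Since types are finite sets, each type
is the largest element $\max\sigma$ of only finitely many cliques $\sigma$.

\begin{lemma}\label{l:points}
One can assign to every clique $\sigma$ a point $w_\sigma$ of type $\min\sigma$ so
that these points are pairwise distinct and form a closed discrete set.
\end{lemma}

\begin{proof}
For every clique $\sigma$ pick
$p_\sigma\in\overline{C_{\min\sigma}}\cap C_{\max\sigma}$. Each stratum contains
$p_\sigma$ for only finitely many $\sigma$, so the set $P$ of all these points is
closed and discrete. Choose a discrete family $(V_p)_{p\in P}$ of open sets with
$p\in V_p$.

Fix $p\in P$ and treat in turn the finitely many cliques $\sigma$ with
$p_\sigma=p$. At most one of them, namely $\{\tau(p)\}$, is a singleton, and for it
we put $w_\sigma=p$. For any other $\sigma$, the point $p$ lies in
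$\overline{C_{\min\sigma}}\setminus C_{\min\sigma}$. As $C$ is $T_1$, the set
$V_p\cap C_{\min\sigma}$ is infinite, and we take for $w_\sigma$ a point of it that
has not been used yet. Each member of the discrete family $(V_p)_{p\in P}$ receives
finitely many points, so the resulting set is closed and discrete.
\end{proof}

\begin{lemma}\label{l:cover}
For every closed discrete set $W\subseteq C$ there is a closed cover
$(H_t)_{t\in T}$ of $C$ such that each of the families $(H_t)_{|t|=k}$,
$0\le k\le n$, is discrete, and for all $s,t\in T$:
\begin{itemize}
\item[(a)] $H_t\cap W\subseteq C_t$;
\item[(b)] if $C_s$ meets $H_t$, then $s\preceq t$;
\item[(c)] if $H_s$ meets $H_t$, then $s\preceq t$ or $t\preceq s$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct the discrete families $(H_t)_{|t|=k}$ for $k=n,n-1,\dots,0$. Assume
that the sets $H_r$ with $|r|>k$ have been chosen, and that the union $O$ of their
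interiors contains all strata $C_r$ with $|r|>k$. For $k=n$ this holds with
$O=\emptyset$.

If $|t|=k$, then $\overline{C_t}\setminus C_t\subseteq O$ by \eqref{eq:sub}. So the
sets $C_t\setminus O$ with $|t|=k$ are closed. Being disjoint and locally finite,
they form a discrete family, and hence have open neighborhoods $U_t$ forming a
discrete family. The family of closed sets
$$\K=\{\{w\}:w\in W\}\cup\{\overline{C_s}:s\in T\}\cup\{H_r:|r|>k\}$$
is locally finite, so the union $Z_t$ of those members of $\K$ that miss $C_t$ is
closed. By normality, choose closed sets $H_t$ with
$$C_t\setminus O\subseteq\Int H_t\subseteq H_t\subseteq U_t\setminus Z_t.$$
This completes the inductive step and ensures that
\begin{equation}\label{eq:rule}
\text{a member of $\K$ meets $H_t$ only if it meets $C_t$.}
\end{equation}

After the step $k=0$, the sets $H_t$ cover $C$. Applying \eqref{eq:rule} to the
sets $\{w\}$ and $\overline{C_s}$ gives (a) and (b). To prove (c), let $H_s$ meet
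$H_t$, where $|s|\le|t|$. If $|s|=|t|$, then $s=t$ by discreteness. Otherwise $H_t$
belonged to $\K$ when $H_s$ was chosen. Then $H_t$ meets $C_s$ by \eqref{eq:rule},
and $s\preceq t$ by (b).
\end{proof}

\section{A Key Lemma}\label{s:key}

\begin{lemma}\label{l:key}
Suppose that $X$ is collectionwise normal and $\F$ is an $n$-discrete family of
closed sets in $X$. Then every closed set $C\subseteq X$ is the union of an
$(n+1)$-discrete family $\G$ of closed sets such that $\bigcap\LL\ne\emptyset$ for
each linked family $\LL\subseteq\F\cup\G$ containing a member of $\G$.
\end{lemma}

\begin{proof}
Take the points $w_\sigma$ from Lemma~\ref{l:points}, apply Lemma~\ref{l:cover} to
the set $W$ of these points, and put
$$G_t=H_t\cup\{w_\sigma:\sigma\text{ is a clique and }t\in\sigma\},
\qquad \G=\{G_t:t\in T\}.$$
The sets $G_t$ are closed and their union is $C$. They have two further properties.
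\smallskip

(i) {\em If $F\in\F$ meets $G_t$, then $F\in t$.} Indeed, every $x\in G_t$
satisfies $\tau(x)\preceq t$. This follows from (b) if $x\in H_t$, and from
$\min\sigma\preceq t$ if $x=w_\sigma$ with $t\in\sigma$. By \eqref{eq:sub},
$\tau(x)\subseteq t$.
\smallskip

(ii) {\em If $G_s$ meets $G_t$, then $s\preceq t$ or $t\preceq s$.} Indeed, by (a)
the point $w_\sigma$ can lie in $H_t$ only for $t=\min\sigma$. As the points
$w_\sigma$ are distinct, $w_\sigma\in G_t$ holds only for $t\in\sigma$. So a common
point of $G_s$ and $G_t$ either is some $w_\sigma$, and then $s,t$ belong to the
clique $\sigma$, or lies in $H_s\cap H_t$, and then (c) applies.
\smallskip

By (ii) and \eqref{eq:sub}, for each $k\le n$ the family $(G_t)_{|t|=k}$ is
disjoint. It is also locally finite, since every point of $C$ has a neighborhood
that meets at most one $H_t$ with $|t|=k$ and contains at most one point of $W$.
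Hence it is discrete in $C$, and so in $X$. Thus $\G$ is $(n+1)$-discrete.

Finally, let $\LL\subseteq\F\cup\G$ be linked and contain a member of $\G$. By
(ii), the set $\sigma=\{t\in T:G_t\in\LL\}$ is a clique. The point $w_\sigma$ lies
in every member of $\LL\cap\G$ by construction. Every $F\in\LL\cap\F$ meets
$G_{\min\sigma}$, so (i) gives $F\in\min\sigma=\tau(w_\sigma)$, that is,
$w_\sigma\in F$. Therefore $w_\sigma\in\bigcap\LL$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We conclude by the induction of \cite{BKT}. Let $X$ be a collectionwise normal
$\aleph$-space, and let $\N=\bigcup_{i\in\w}\N_i$ be a $k$-network in $X$ with each
$\N_i$ discrete. Since $X$ is regular, we may replace the members of $\N$ by their
closures and so assume that they are closed.

We construct families $\emptyset=\B_0\subseteq\B_1\subseteq\cdots$ of closed sets
such that $\B_i$ is binary and $(2^i-1)$-discrete. Given $\B_i$, apply
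Lemma~\ref{l:key} with $\F=\B_i$ and $C=N$ for each $N\in\N_i$. This yields
$2^i$-discrete families $\G_N$ with $\bigcup\G_N=N$. Put
$$\B_{i+1}=\B_i\cup\bigcup_{N\in\N_i}\G_N.$$
As $\N_i$ is discrete, $\bigcup_{N\in\N_i}\G_N$ is again $2^i$-discrete, so
$\B_{i+1}$ is $(2^{i+1}-1)$-discrete. Let $\LL\subseteq\B_{i+1}$ be nonempty, finite
and linked. If $\LL\subseteq\B_i$, then $\bigcap\LL\ne\emptyset$ by the inductive
hypothesis. Otherwise $\LL$ contains a member of some $\G_N$. The sets in $\N_i$
are disjoint, so $\LL\subseteq\B_i\cup\G_N$, and $\bigcap\LL\ne\emptyset$ by the
choice of $\G_N$. Thus $\B_{i+1}$ is binary.

The family $\B=\bigcup_{i\in\w}\B_i$ consists of closed sets and is
$\sigma$-discrete. It is binary, because each of its finite subfamilies lies in
some $\B_i$. If a compact set $K$ lies in an open set $U$, choose a finite
$\N'\subseteq\N$ with $K\subseteq\bigcup\N'\subseteq U$. The family
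$\bigcup_{N\in\N'}\G_N\subseteq\B$ is locally finite and has union $\bigcup\N'$.
Only finitely many of its members meet $K$, and these cover $K$ and lie in $U$.
Hence $\B$ is a $k$-network.\qed

\section{Proof of Theorem~\ref{t:super}}\label{s:super}

Nothing in this section is new. Collectionwise normal $\aleph$-spaces are covered
by Theorem~\ref{t:main}. So are metrizable spaces, since they are collectionwise
normal and have $\sigma$-discrete bases \cite[\S\S4.4, 5.1]{Eng}. Supercompact
Hausdorff spaces are covered by Theorem~\ref{t:char}.

In a GO-space, the closure of a convex set $A$ is convex. Indeed, if $a<x<b$ and
$a,b\in\overline A$, then convex neighborhoods of $a$ and $b$ that miss $x$ contain
points of $A$ on both sides of $x$, so $x\in A$. By regularity, the closed convex
sets therefore form a $k$-network. Given a nonempty finite linked family $\LL$ of
convex sets, choose points $x_{AB}=x_{BA}\in A\cap B$ for $A,B\in\LL$. Put
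$a_A=\min_{B}x_{AB}$, and let $a_D$ be the largest of these minima. For every
$A\in\LL$ we have $a_A\le a_D\le x_{AD}$, and hence $a_D\in A$. So this $k$-network
is binary.\qed

\begin{thebibliography}{99}

\bibitem{Ax} J.~W.~Alexander, {\em Ordered sets, complexes and the problem of
compactification}, Proc. Nat. Acad. Sci. USA {\bf 25} (1939), 296--298.

\bibitem{BKT14} T.~Banakh, Z.~Koszto\l owicz, S.~Turek, {\em Hereditarily
supercompact spaces}, Topology Appl. {\bf 161} (2014), 263--278; arXiv:1301.5297.

\bibitem{BKT} T.~Banakh, Z.~Koszto\l owicz, S.~Turek, {\em Supercompact minus
compact is super}, arXiv:1906.03549 (2019).

\bibitem{Bell} M.~G.~Bell, {\em Not all compact Hausdorff spaces are supercompact},
General Topology Appl. {\bf 8} (1978), 151--155.

\bibitem{Dem} W.~D\c ebski, a geometric proof of the supercompactness of compact
metric spaces (1984), cited after \cite{BKT}.

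\bibitem{Douwen} E.~K.~van Douwen, {\em Special bases for compact metrizable
spaces}, Fund. Math. {\bf 111} (1981), 201--209.

\bibitem{Eng} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{JdG} J.~de Groot, {\em Supercompactness and superextensions}, in:
Contributions to Extension Theory of Topological Structures (Berlin, 1967),
Deutscher Verlag Wiss., Berlin, 1969, 89--90.

\bibitem{Mich} E.~Michael, {\em $\aleph_0$-spaces}, J. Math. Mech. {\bf 15} (1966),
983--1002.

\bibitem{Mills} C.~F.~Mills, {\em A simpler proof that compact metric spaces are
supercompact}, Proc. Amer. Math. Soc. {\bf 73} (1979), 388--390.

\bibitem{OM} P.~O'Meara, {\em On paracompactness in function spaces with the
compact-open topology}, Proc. Amer. Math. Soc. {\bf 29} (1971), 183--189.

\bibitem{StSz} M.~Strok, A.~Szyma\'nski, {\em Compact metric spaces have binary
bases}, Fund. Math. {\bf 89} (1975), 81--91.

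\end{thebibliography}
\end{document}
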